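\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cg}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bv}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rho}{\mathsf P}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\La}{\Lambda}
\newcommand{\Up}{\Upsilon}

\begin{document}
\title[Nearly invariant operators modulo exact forms]{Nearly invariant operators modulo exact forms for parabolic geometries}
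\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap and Slov\'ak described those affine invariants of the Weyl connections of a normal parabolic geometry whose transformation law contains no derivatives of the one-form $\Up$. We extend their theorem to operators with values in $k$-forms for which the derivatives of $\Up$ disappear only modulo exact forms. For every parabolic type and every class of Cartan geometries, we identify these operators with certain natural $k$-forms on the bundle of Weyl structures. We then study, for regular geometries, how far the Rho-tensor can be eliminated. It can always be confined to the Faraday two-form if and only if the complexified model has the Betti numbers of a projective space. For every type, it can be removed completely from operators on non-resonant bundles. For conformal structures we classify the curvature invariants in all dimensions and all form degrees. Apart from nearly invariant, characteristic and exact forms, there is exactly one further invariant for each Pontrjagin monomial of positive degree less than $n/2$ if the dimension $n$ is even, and none if $n$ is odd.
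\end{abstract}

\maketitle

A parabolic geometry on an $n$-manifold $M$ comes with a family of Weyl connections $\nabla^s$. They are indexed by the sections $s$ of the bundle $A\to M$ of Weyl structures, and two such sections differ by a one-form $\Up$. A universal polynomial expression $\Psi_s$ built from $\nabla^s$ is called \emph{nearly invariant} if its transformation law involves no derivatives of $\Up$. Generalizing the conformal calculus of V.~W\"unsch \cite{Wu}, see also \cite{Bou}, A.~\v Cap and J.~Slov\'ak proved in \cite{CS} that for normal geometries these are precisely the expressions obtained from the canonical connection on $A$ studied in \cite{CM}.

Many expressions of geometric interest, such as Lagrangians, conserved currents and $Q$-curvatures, are $k$-forms which matter only up to exact forms. For them, one should only ask that the derivatives of $\Up$ can be removed from the transformation law by adding an exact form. We then call $\Psi$ \emph{nearly invariant modulo exact forms}. For $k=0$ this is the condition of \cite{CS}. In higher degrees it is much weaker. For example, all Chern--Weil forms of $\nabla^s$ satisfy it.

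The closest earlier results concern conformal metrics and transformation laws which are exact altogether. For $k=n$ even, S.~Alexakis \cite{Al} proved the Deser--Schwimmer conjecture: such a density is the sum of a local conformal invariant, a divergence and a multiple of the Pfaffian. This problem was approached via descent equations in \cite{BFL}. For $k<n$, T.~Branson and A.R.~Gover \cite{BG1,BG2} obtained examples by applying their $Q$-operators to Pontrjagin forms.

We first show, in Theorem \ref{main}, that $\Psi$ is nearly invariant modulo exact forms if and only if $\Psi_s=s^*\Phi+d\beta_s$, where $\beta$ is again a universal expression and $\Phi$ is a natural $k$-form on $A$ such that $d\Phi$ vanishes on insertion of two vertical vectors. This needs neither normality nor regularity, and arbitrary differential equations may be imposed on the geometry and on the arguments of $\Psi$. The case $k=0$ contains the main theorem of \cite{CS}.

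The pullback $s^*\Phi$ contains no derivatives of the Rho-tensor beyond those in its nearly invariant coefficients, but it may contain the Rho-tensor itself. Our other results decide when this is unavoidable. On non-resonant bundles it never is (Theorem \ref{nonres}). Without restrictions on the bundles, the Rho-tensor can always be confined to the Faraday two-form exactly for projective, odd-dimensional conformal and contact projective structures and for the two five-dimensional geometries of type $G_2$ (Theorem \ref{chain-thm}). Finally, Theorem \ref{conf-thm} classifies the curvature invariants of conformal structures for all $n$ and $k$. The counterpart of Alexakis' theorem for Weyl connections is the special case of $k=n$ and an exact transformation law. In lower degrees there are exceptional invariants, and we prove that they occur exactly in the degrees, and in the number, suggested by the examples of Branson and Gover.

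Section 1 sets up natural forms on $A$ and on its jet bundle, and Section 2 proves Theorem \ref{main}. Both adapt known techniques for the variational bicomplex \cite{An} and for local BRST cohomology \cite{Br,BBH}, used for conformal metrics in \cite{Bou,BFL}. Section 3 contains the other three theorems. Its main tool is a duality, induced by contravariant forms, which exchanges the vertical and the horizontal directions on $A$.

\section{Natural forms on the bundle of Weyl structures}

Our notation for parabolic geometries is that of \cite{book} and \cite{CS}.

\subsection{Universal functions}\label{univ}
Let $\fg=\fg_-\oplus\fg_0\oplus\fp_+$ be a real semisimple Lie algebra with a parabolic grading, grading element $E$ and Killing form $B$, and put $n=\dim\fg_-$. Our questions are local, and we take the parabolic subgroup $P=G_0\ltimes P_+$ to be connected. Let $\bv$ be a finite-dimensional $P$-module, possibly zero, which is completely reducible under $G_0$ and on which $E$ has real eigenvalues.

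We fix a class $\cC$ of triples $(\cg\to M,\om,\si)$, each consisting of a Cartan geometry of type $(G,P)$ and a section $\si$ of $\cg\times_P\bv$. We only assume that $\cC$ is closed under restriction to open subsets. Write $K$ for the curvature form, $\ka$ for the curvature function, and $D_X=\om^{-1}(X)$ for $X\in\fg$. Then
\begin{equation}\label{comm}
[D_X,D_Y]=D_{[X,Y]-\ka(X,Y)}.
\end{equation}
Let $\cR$ be the algebra of polynomials in the components of $D_{X_1}\cdots D_{X_r}\ka$ and $D_{X_1}\cdots D_{X_r}\si$ with $r\ge0$ and $X_i\in\fg_-$. Here and below, two expressions are identified if they agree on all members of $\cC$.

Since $\ka$ is horizontal, \eqref{comm} shows that the generators of order at most $r$ span a finite-dimensional $P$-module. Thus $\cR$ is stable under all $D_X$ and completely reducible under $G_0$. In particular, passing to $G_0$-invariants is exact in all that follows. The polynomial invariants of the canonical connection on $A=\cg/G_0$ used in \cite{CS}, with values in $\mathbb W$, are the elements of $(\cR\otimes\mathbb W)^{G_0}$.

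\subsection{Affine invariants of Weyl connections}\label{aff}
A Weyl structure $s$ is a $G_0$-subbundle of $\cg$. On this subbundle $\om_+=\Rho(\om_-)$, where the Rho-tensor $\Rho$ is a function with values in $\fg_-^*\otimes\fp_+$. The Weyl connection differentiates along the vector fields
\begin{equation}\label{nabla}
\nabla_X=D_X+D_{\Rho(X)},\qquad X\in\fg_-.
\end{equation}
Put $c=[X+\Rho(X),Y+\Rho(Y)]-\ka(X,Y)$ and split it as $c=c_-+c_0+c_+$. The structure equation gives $\om([\nabla_X,\nabla_Y])=c+(\nabla_X\Rho)(Y)-(\nabla_Y\Rho)(X)$. As the bracket is tangent to the subbundle,
\begin{equation}\label{struct}
[\nabla_X,\nabla_Y]=\nabla_{c_-}+D_{c_0},\qquad
(\nabla_X\Rho)(Y)-(\nabla_Y\Rho)(X)=\Rho(c_-)-c_+.
\end{equation}

Let $\cN$ be the algebra of polynomials in the components of all $\nabla^r\si$, $\nabla^r\ka$ and $\nabla^r\Rho$. An \emph{operator} with values in $\mathbb W$ is an element $\Psi\in(\cN\otimes\mathbb W)^{G_0}$, and $\Psi_s$ is its value for the Weyl structure $s$. By \eqref{struct}, this includes the affine invariants of $\nabla^s$ considered in \cite{CS}.

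For $r\geq1$ let $S_r$, with values in $S^r\fg_-^*\otimes\fp_+$, be the symmetrization of $\nabla^{r-1}\Rho$. The following is a variant of the symmetrization argument in Section 3 of \cite{CS}.

\begin{prop}\label{coord}
The functions $S_1,\dots,S_r$ identify $J^rA\to A$ with the vector bundle $\cg\times_{G_0}\bigoplus_{i=1}^rS^i\fg_-^*\otimes\fp_+$. The algebra $\cN$ is the free polynomial algebra over $\cR$ on the components of $S_1,S_2,\dots$. Moreover, $\nabla S_r\equiv S_{r+1}$ modulo $\cR[S_1,\dots,S_r]$.
\end{prop}
\begin{proof}
Let $\hat s=s\exp\Up$, where $\Up$ has zero $(r-1)$-jet at $x$. The pullback of $\om$ changes by the gauge transformation $\exp\Up$. Up to terms with zero $(r-1)$-jet at $x$, this fixes the soldering form and the Weyl connection and adds $\nabla\Up$ to $\Rho$. Hence at $x$ it fixes $S_1,\dots,S_{r-1}$ and adds the symmetric tensor $\nabla^r\Up$ to $S_r$. So $S_r$ is an affine isomorphism on each fiber of $J^rA\to J^{r-1}A$, which proves the first claim.

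By \eqref{nabla} and induction on the order, $\cR\subset\cN$. Put $\cN_r=\cR[\Rho,\dots,\nabla^{r-1}\Rho]$. Again by \eqref{nabla}, $\nabla\cN_r\subset\cN_{r+1}$, so $\cN$ is the union of the $\cN_r$. By \eqref{struct}, interchanging two adjacent arguments of $\nabla^r\Rho$ changes it by elements of $\cN_r$. Thus $\nabla^r\Rho\equiv\nabla S_r\equiv S_{r+1}$ modulo $\cN_r$, and inductively $\cN_r=\cR[S_1,\dots,S_r]$. There are no relations over $\cR$, because the $S_i$ take arbitrary values over each point of $\cg$.
\end{proof}

\subsection{Natural forms}\label{natforms}
The \emph{natural forms} on $A$ are the $G_0$-invariant polynomials in the components of $\om_-$ and $\om_+$ with coefficients in $\cR$. They constitute a complex
$$
\Om=(\cR\otimes\La\fg_-^*\otimes\La\fp_+^*)^{G_0}.
$$
The forms of degree at least $k$ in $\om_-$ form a subcomplex $\Om_{\ge k}$, since the kernel of $\om_-$ is the vertical bundle of $A\to M$. A $k$-form lies in $\Om_{\ge k}$ if and only if it is horizontal. By Proposition \ref{coord}, the pullbacks of these forms are the nearly invariant operators with values in $k$-forms. A $(k+1)$-form lies in $\Om_{\ge k}$ if and only if it vanishes on insertion of two vertical vectors.

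Inserting the curvature of the principal connection $\om_0$ on $\cg\to A$ into an invariant polynomial on $\fg_0$ gives a closed element of $\Om$. We call these elements, and their pullbacks to $M$, \emph{characteristic forms}. The simplest one is
$$
\varpi=dB(E,\om)=B(E,K)-\tfrac12B(E,[\om,\om])\in\Om_{\ge1}.
$$
Its pullback $\varphi_s=s^*\varpi$ is the \emph{Faraday form}. It is the curvature of $\nabla^s$ on the bundle of scales defined by $B(E,\cdot)$, so it vanishes if $s$ comes from a section of that bundle.

If $f$ is an invariant polynomial on $\fg$, then $f(K)\in\Om$ is closed and horizontal. The transgression formula for the connections $\om$ and $\om_0$ shows that it differs from the characteristic form of $f|_{\fg_0}$ by an element of $d\Om$.

\subsection{The variational bicomplex}\label{bicomplex}
By Proposition \ref{coord}, $J^\infty A\to A$ is a vector bundle with fiber coordinates $S_r$. Let $\tOm$ consist of those forms on $J^\infty A$ which are $G_0$-invariant polynomials, with coefficients in $\cN$, in the components of $\om_-$, $\om_+$ and $DS_r=dS_r+\om_0\bullet S_r$. This space is stable under $d$ and under insertion of the Euler vector field $\mathbf e$ of the vector bundle. It is graded by the eigenvalues $0,1,2,\dots$ of the Lie derivative along $\mathbf e$, and the part of degree zero is $\Om$.

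Instead of $\om_+$ and $DS_r$ we may use the contact forms
$$
\vt_0=\om_+-\Rho(\om_-),\qquad \vt_r=DS_r-(\nabla S_r)(\om_-),
$$
which vanish along all prolonged sections. Let $\tOm^{p,q}$ be the part of degree $p$ in $\om_-$ and degree $q$ in the $\vt_r$. As usual, $d=d_H+d_V$ with components of bidegrees $(1,0)$ and $(0,1)$. The space $\tOm^{k,0}$ consists of the operators with values in $k$-forms. On it, $d_H$ is the exterior derivative on $M$ and $d_V$ is the linearization with respect to $s$.

We give a monomial containing $\vt_{r_1},\dots,\vt_{r_q}$ the \emph{order} $r_1+\dots+r_q$. The order of a form is the maximal order of its monomials, and the zero form has order $-1$. Next we need a filtered version of the exactness of the interior rows, cf.\ \cite{An}.

\begin{prop}\label{koszul}
Let $q\ge1$ and $\eta\in\tOm^{p,q}$.
\begin{enumerate}
\item If $p<n$, $m\ge-1$ and $d_H\eta$ has order at most $m+1$, then $\eta$ is congruent modulo $d_H\tOm^{p-1,q}$ to a form of order at most $m$.
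\item If $(p,q)=(n,1)$, then $\eta$ is congruent modulo $d_H\tOm^{n-1,1}$ to a form of order at most zero.
\item On a single geometry, any smooth $d_H$-closed form of bidegree $(p,q)$ with $p<n$ and of order at most zero vanishes.
\end{enumerate}
\end{prop}
\begin{proof}
Let $X_a$ be a basis of $\fg_-$. The last statement of Proposition \ref{coord} gives $d_H\vt_r=\sum_a\om_-^a\wedge\vt_{r+1}(X_a,\dots)$ up to terms of order at most $r$. So $d_H$ raises the order by at most one, and its leading part is linear over the functions. This leading part is the Koszul differential on
$$
\La^\bullet\fg_-^*\otimes\La^q\bigl(S(\fg_-)\otimes\fp_+^*\bigr),
$$
where the multiplications by elements of $\fg_-$ are extended to $\La^q$ as derivations.

The $S(\fg_-)$-module $\bigotimes^q(S(\fg_-)\otimes\fp_+^*)$ is free, since the polynomials in $q$ covectors are free over the polynomials in their sum. The exterior power is a direct summand, so the Koszul complex is exact in degrees $p<n$. For $q=1$, its cohomology in degree $n$ is the part of order zero. This gives (3). Statements (1) and (2) follow by successively removing the terms of highest order.
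\end{proof}

\section{Transformation laws modulo exact forms}

\subsection{The weakened condition}\label{def}
Let $0\le k\le n$ and $\Psi\in\tOm^{k,0}$. We call $\Psi$ \emph{nearly invariant modulo exact forms} if for each member of $\cC$ and each Weyl structure $s_0$ on it there is a smooth fiber-preserving map $T:A\to\La^kT^*M$ such that
\begin{equation}\label{law}
\Psi_s-\Psi_{s_0}-T\circ s\in d\bigl(\Om_c^{k-1}(M)\bigr)
\end{equation}
for all $s$ which agree with $s_0$ outside a compact set. The subscript $c$ denotes compact support. If $s=s_0\exp\Up$, then $T\circ s$ is an arbitrary pointwise function of $\Up$. Neither $T$ nor the primitive in \eqref{law} is assumed to be natural.

For $k=0$, this says that $\Psi$ is nearly invariant. Operators with values in any bundle $\mathcal WM$ are covered by this case. One adds an arbitrary section of $\mathcal W^*M$ to the arguments and contracts with it.

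\begin{thm}\label{main}
For any type $(G,P)$, any class $\cC$ and any $0\le k\le n$, an operator $\Psi\in\tOm^{k,0}$ is nearly invariant modulo exact forms if and only if
\begin{equation}\label{decomp}
\Psi_s=s^*\Phi+d\beta_s
\end{equation}
with an operator $\beta\in\tOm^{k-1,0}$ and a natural $k$-form $\Phi$ on $A$ such that $d\Phi\in\Om_{\ge k}$. The form $\Phi$ in \eqref{decomp} is unique modulo $d\Om^{k-1}$.
\end{thm}
\begin{proof}
Assume \eqref{decomp} and fix $s_0$. Let $h$ be the homotopy operator of the contraction $s_0\exp\Up\mapsto s_0\exp(t\Up)$ of $A$. Then $s^*\Phi-s_0^*\Phi=s^*hd\Phi+ds^*h\Phi$. The contraction is vertical, so $hd\Phi$ is horizontal, and $h\Phi$ vanishes along $s_0$. Hence \eqref{law} holds with $T=hd\Phi$.

Conversely, assume \eqref{law}. Restrict a member of $\cC$ to a ball, view $T$ as a horizontal form on $A$, and differentiate \eqref{law} with respect to $s$. All finite jets are attained by compactly supported modifications, so $d_H(d_V\Psi-d_VT)=0$. The form $d_VT$ has order at most zero. Hence $d_Hd_V\Psi$ has order at most one on each member of $\cC$, and therefore also in $\tOm$. Proposition \ref{koszul}(1) for $k<n$, or (2) for $k=n$, gives natural forms $\rho_1\in\tOm^{k-1,1}$ and $\Xi\in\tOm^{k,1}$ with
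$$
d_V\Psi+d_H\rho_1=\Xi,
$$
where $\Xi$ has order at most zero. On our ball we have $\Xi=d_VT$. For $k<n$ this is Proposition \ref{koszul}(3). For $k=n$, the difference has order at most zero and its integral vanishes on all compactly supported variations, so it is zero as well. Thus $d_V\Xi=0$ in $\tOm$.

It follows that $d_Hd_V\rho_1=0$. Using Proposition \ref{koszul}(1) with $m=-1$ repeatedly, we find $\rho_q\in\tOm^{k-q,q}$ such that $d_V\rho_q+d_H\rho_{q+1}=0$ for all $q\geq1$, with $\rho_q=0$ for $q>k$. The form $\rho=\Psi+\rho_1+\dots+\rho_k$ satisfies
$$
d\rho=d_H\Psi+\Xi.
$$
The right hand side contains no $DS_r$, so $i_{\mathbf e}d\rho=0$. Decompose $\rho=\sum_m\rho^{(m)}$ according to the grading from \ref{bicomplex}. Then $m\rho^{(m)}=di_{\mathbf e}\rho^{(m)}$, so $\rho$ differs from $\Phi=\rho^{(0)}\in\Om^k$ by an element of $d\tOm$. Pulling back along $j^\infty s$ gives \eqref{decomp}. Moreover, $d\Phi=d\rho$ has contact degree at most one, so $d\Phi\in\Om_{\ge k}$.

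For uniqueness, let $\Phi\in\Om^k$ satisfy $s^*\Phi=d\beta_s$ for all $s$. Then the first nonzero component $\eta$ of $\Phi-d\beta$ lies in some $\tOm^{k-q,q}$ with $q\ge1$. Now $d_H\eta$ is a component of $d\Phi$, so it has order at most zero, and $\eta=d_H\beta'$ by Proposition \ref{koszul}(1). Add $\beta'$ to $\beta$ and iterate. We arrive at $\Phi\in d\tOm$, and taking the part of degree zero gives $\Phi\in d\Om$.
\end{proof}

\subsection{The remaining Rho-terms}\label{defect}
In $s^*\Phi$, each factor $\om_+$ is replaced by $\Rho$. So $s^*\Phi$ is a combination of minors of the Rho-tensor with nearly invariant coefficients. Theorem \ref{main} also identifies the obstruction to removing these minors:
\begin{equation}\label{obstr}
\frac{\{\Psi\in\tOm^{k,0}\text{ nearly invariant modulo exact forms}\}}{\{\Psi\in\tOm^{k,0}\text{ nearly invariant}\}+d_H\tOm^{k-1,0}}\;\cong\;H^k(\Om/\Om_{\ge k}).
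\end{equation}
Note also that if $\Psi$ is nearly invariant and \eqref{law} holds with $T=0$, then $\Psi_s$ is independent of $s$. Indeed, in the above proof we may take $\rho_1=0$ and obtain $d_V\Psi=\Xi=0$.

\section{Elimination of the Rho-tensor}

From now on, all geometries in $\cC$ are regular. The space \eqref{obstr} vanishes for $k=0$, so in the proofs we assume $1\le k\le n$.

\subsection{The filtration by curvature degree}\label{filtration}
By the \emph{weight} of a vector we mean its eigenvalue for $-E$. Elements of $\fg_-$ raise weights, and by regularity all components of $\ka$ have positive weight. Let $\cR^{(m)}\subset\cR$ consist of the expressions of degree at most $m$ in $\si$ and its derivatives, and let $\fm\subset\cR^{(0)}$ be the ideal generated by the components of $\ka$ and its derivatives. By \eqref{comm}, the $D_X$ turn each quotient
$$
X=\fm^d\cR^{(m)}/\fm^{d+1}\cR^{(m)}
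$$
into a $\fg$-module. It is completely reducible under $\fg_0$, and its vectors of weight below any given bound span a finite-dimensional space. We call $\fg$-modules with these two properties \emph{admissible}.

The complex $\Om$ is the union of the finite-dimensional subcomplexes with coefficients in $\cR^{(m)}$. Each of these has a finite filtration by the powers of $\fm$. The quotients are the relative Lie algebra cochain complexes $C(X)=C(\fg,\fg_0;X)$. These are double complexes with
$$
C^{p,q}(X)=(X\otimes\La^p\fg_-^*\otimes\La^q\fp_+^*)^{\fg_0}.
$$
The $q$th row and the $p$th column compute the $\fg_0$-invariant parts of
$$
H^\bullet\bigl(\fg_-,X\otimes\La^q(\fg/(\fg_-\oplus\fg_0))^*\bigr)\quad\text{and}\quad H^\bullet\bigl(\fp_+,X\otimes\La^p(\fg/\fp)^*\bigr),
$$
respectively. Let $\nu=\sum_{i>0}i\dim\fg_{-i}$. Coefficients of cochains have weight at most $\nu$, with equality only in bidegree $(n,0)$.

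We write $H^i_{<k}(X)$ for the cohomology of the quotient complex given by $p<k$. These are the graded pieces relevant for \eqref{obstr}. We write $H^i_{[r]}(X)$ for the cohomology of the subcomplex given by $q\ge r$.

\subsection{Three tools}\label{tools}
\emph{First}, let $Y$ be free over $U(\fg_-)$. Then its tensor product with any module is free, too, and by Poincar\'e duality it has $\fg_-$-cohomology only in degree $n$. Hence
\begin{equation}\label{free}
H^i_{[r]}(Y)=0\quad\text{for }i<n+r.
\end{equation}
Consequently, an exact sequence $0\to X\to Y_{j-1}\to\dots\to Y_0\to X'\to0$ of admissible modules with free $Y_0,\dots,Y_{j-1}$ gives a connecting map
\begin{equation}\label{conn}
H^{i-j}_{[r]}(X')\to H^i_{[r]}(X),
\end{equation}
which is bijective for $i<n+r$ and injective for $i=n+r$.

\emph{Second}, let $H^\bullet$ be the cohomology of $C(\R)$. Its complexification is the cohomology ring of the flag variety $G_\C/P_\C$ of complex dimension $n$. By Borel's theorem \cite{Bor}, $H^\bullet$ is spanned by the characteristic forms of the flat model. The value $\varpi_0\in C^{1,1}(\R)$ of $\varpi$ on that model corresponds to a nonzero multiple of a K\"ahler form.

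For a finite-dimensional $\fg$-module $F$, Bott's theorem \cite{Bott} identifies the complexified $p$th cohomology of the $q$th row of $C(F)$ with the invariants in $F\otimes H^p(\mathcal X,\Om^q_{\mathcal X})$, where $\mathcal X$ is the flag variety of the opposite parabolic. These sheaf cohomology groups are trivial modules and vanish for $p\ne q$. Therefore
\begin{equation}\label{bott}
H^i_{[r]}(F)=\begin{cases}F^\fg\otimes H^i&\text{if $i$ is even and }i\ge2r,\\0&\text{otherwise.}\end{cases}
\end{equation}

\emph{Third}, let $\theta$ be an involutive automorphism of $\fg$, or of its complexification, with $\theta E=-E$. A bilinear form on $X$ is \emph{contravariant} if $\langle\xi v,w\rangle=-\langle v,\theta(\xi)w\rangle$ for all $\xi\in\fg$. Such a form defines a pairing of cochains,
$$
(\alpha,\beta)=\langle\alpha\wedge\theta^*\beta\rangle\in\La^{2n}(\fg/\fg_0)^*,
$$
where $\theta^*$ acts on the form part only. The differential vanishes on $C^{2n-1}(\R)$, so $(d\alpha,\beta)=\pm(\alpha,d\beta)$. Since $\theta$ exchanges $\fg_-$ and $\fp_+$, the space $C^{p,q}$ is paired with $C^{n-q,n-p}$. If the form on $X$ is non-degenerate in all weights less than $\nu$, we obtain
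\begin{equation}\label{dual}
H^i_{<k}(X)\cong H^{2n-i}_{[r]}(X)^*,\qquad r=n-k+1.
\end{equation}
As $\theta^*\varpi_0=-\varpi_0$, multiplication by $\varpi_0$ is its own transpose up to sign. The point of \eqref{dual} is that $i\ge k$ implies $2n-i<n+r$, which is the range where \eqref{conn} is bijective.

\subsection{Non-resonant bundles}
We call $\bv$ \emph{non-resonant} if $P_+$ acts trivially on it and $\bv^*$ is the whole space of $\fp_+$-invariants in $M(\bv^*)=U(\fg)\otimes_{U(\fp)}\bv^*$. Equivalently, on $G/P$ there is no invariant linear operator of positive order from this bundle to an irreducible one. For irreducible $\bv$, a comparison of Casimir eigenvalues shows that all but countably many twists by real powers of the bundle of scales are non-resonant.

\begin{thm}\label{nonres}
Let $\bv$ be non-resonant, and let $\cC$ consist of any class of regular geometries, of any type, with arbitrary sections $\si$. Suppose that $\Psi\in\tOm^{k,0}$ vanishes for $\si=0$ and is nearly invariant modulo exact forms. Then $\Psi_s=\Gamma_s+d\beta_s$ with a nearly invariant operator $\Gamma$ and an operator $\beta$.
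\end{thm}
\begin{proof}
Write $Y=M(\bv^*)$ and let $\operatorname{pr}:Y\to\bv^*$ be the projection along $\fg_-Y$. Send $v\in Y$ to the polynomial $g\mapsto\operatorname{pr}(gv)$ on $P_+$. This is a homomorphism of $\fp_+$-modules $Y\to\R[P_+]\otimes\bv^*$. Its kernel contains no $\fp_+$-invariants, so it is zero. The weight spaces on both sides have equal dimensions, so the map is bijective. Thus the tensor product of $Y$ with a locally nilpotent $\fp_+$-module is a sum of copies of $\R[P_+]$. By the polynomial Poincar\'e lemma, it has no $\fp_+$-cohomology in positive degrees.

The symmetrized derivatives of $\si$ are fiber coordinates on its jet bundle. By \eqref{comm}, they therefore generate $\cR$ freely over $\cR^{(0)}$. So the part of $\cR$ which is homogeneous of degree $m\ge1$ in $\si$ has the graded pieces $X=(\fm^d/\fm^{d+1})\otimes S^mY$. As $S^mY$ is a summand of $Y^{\otimes m}$, the columns of $C(X)$ are exact for $q>0$. Hence $H^k_{<k}(X)=0$, and \eqref{obstr} gives the result.
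\end{proof}

Some condition on $\bv$ is needed for every type with $n\ge2$. If $\si$ is a function, then $d(\si\varpi)=d\si\wedge\varpi\in\Om_{\ge2}$, so $\si\varphi_s$ is nearly invariant modulo exact forms. Its class in \eqref{obstr} is nonzero, as one sees by putting $\si=1$ on the flat model. Thus for general bundles the best one can hope for is to confine the Rho-tensor to the Faraday form.

\subsection{Geometries of chain type}\label{chains}
We say that $(G,P)$ is of \emph{chain type} if $\dim H^{2a}=1$ for $0\le a\le n$, that is, if its Hasse diagram is a chain. Then $H^\bullet=\R[\varpi_0]/(\varpi_0^{n+1})$. The complex pairs of chain type are $A_\ell/P_1$, $B_\ell/P_1$, $C_\ell/P_1$, $G_2/P_1$ and $G_2/P_2$. They correspond to projective, odd-dimensional conformal and contact projective structures, $(2,3,5)$-distributions and $G_2$-contact structures.

We need the following known property of these types, cf.\ \cite{BH}. Let $L$ be the simple quotient of a complex generalized Verma module with integral weights. Then either $L$ is itself a generalized Verma module, or there is an exact sequence
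\begin{equation}\label{cores}
0\to L\to M_{j-1}\to\dots\to M_0\to F\to0
\end{equation}
with $j\ge0$, generalized Verma modules $M_i$ and a finite-dimensional module $F$.

Here is how this follows from standard results. If the infinitesimal character is regular, then $L$ is the simple quotient $L_j$ of a term $M_j$ in the BGG resolution \cite{Le} of some irreducible $F$. This resolution has one generalized Verma module in each degree. The Kazhdan--Lusztig formula \cite{CC} states that
$$
\operatorname{ch}L_j=\sum_{i\ge j}(-1)^{i-j}m_{ij}\operatorname{ch}M_i,
$$
where $m_{ij}$ is the total dimension of the local intersection cohomology of the Schubert variety of codimension $j$ along the cell of codimension $i$. By the Carrell--Peterson criterion \cite{Ca}, a Schubert variety with palindromic Poincar\'e polynomial is rationally smooth. Hence all $m_{ij}$ equal one. So $L_j$ has the same character as the image of $M_j$ in the resolution, and the two coincide. This gives \eqref{cores}, and shows that $M_j$ has no composition factors other than $L_j$ and $L_{j+1}$.

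If the infinitesimal character is singular, the generalized Verma module is obtained by translating some $M_j$ to the walls, where we may take $M_j$ to correspond to the shortest element of its coset. Translation is exact, kills $L_j$ and maps $L_{j+1}$ to a simple module or to zero \cite[Chapter 7]{Hu}. So this generalized Verma module is simple.

\begin{thm}\label{chain-thm}
The following conditions on $(G,P)$ are equivalent.
\begin{enumerate}
\item It is of chain type.
\item For every $\bv$, every class $\cC$ of regular geometries with sections and every $k\le n$, each $\Psi\in\tOm^{k,0}$ which is nearly invariant modulo exact forms can be written as
$$
\Psi_s=\sum_{0\le 2j\le k}(\varphi_s)^j\wedge(\Gamma_j)_s+d\beta_s
$$
with nearly invariant operators $\Gamma_j$ and an operator $\beta$.
\item The conclusion of \textup{(2)} holds for $\bv=0$ and the class of all regular normal geometries.
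\end{enumerate}
In particular, for chain types such an operator agrees with $(\Gamma_0)_s+d\beta_s$ on all Weyl structures defined by scales.
\end{thm}
\begin{proof}
Clearly (2) implies (3). Assume (3), and let $\chi\in\Om^{2a}$ be a characteristic form with $2a\le n$. By the uniqueness in Theorem \ref{main}, $\chi\equiv\sum_j\varpi^j\wedge\Gamma_j$ modulo $d\Om$, with horizontal $\Gamma_j$. Evaluate this on the flat model. Since $C^{p,0}(\R)=0$ for $p>0$, the class of $\chi$ is a multiple of $\varpi_0^a$. Thus $\dim H^{2a}=1$ for $2a\le n$, and Poincar\'e duality gives (1).

Now assume (1). We claim that
\begin{equation}\label{lef}
\varpi\wedge:H^{k-2}(\Om/\Om_{\ge k-1})\to H^k(\Om/\Om_{\ge k})
\end{equation}
is surjective. Given this, the form $\Phi$ from Theorem \ref{main} is congruent modulo $d\Om$ to $\Gamma_0+\varpi\wedge\Phi_1$, where $\Gamma_0$ is horizontal and $d\Phi_1\in\Om_{\ge k-1}\subset\Om_{\ge k-2}$. So (2) follows by induction on $k$.

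To prove the claim, consider the mapping cone
$$
\mathcal K^i=(\Om/\Om_{\ge k})^i\oplus(\Om/\Om_{\ge k-1})^{i-1},\qquad (\alpha,\beta)\mapsto(d\alpha+\varpi\wedge\beta,-d\beta).
$$
It suffices to show that $H^k(\mathcal K)=0$. By \ref{filtration}, this reduces to $H^k(\mathcal K(X))=0$ for complex admissible modules $X$, where $\mathcal K(X)$ is formed in the same way from $C(X)$ and $\varpi_0$. This property passes to extensions, and it is trivial if $X$ has no weights $\le\nu$. Otherwise, an irreducible $\fg_0$-submodule of lowest weight generates a quotient of a generalized Verma module. By induction on the dimension of the part of weight $\le\nu$, we may therefore assume that $X=L$ is the simple quotient of a generalized Verma module. We may also assume that $C(L)\ne0$, so that $L$ has integral weights.

We have to show that $\varpi_0$ maps $H^{k-2}_{<k-1}(L)$ onto $H^k_{<k}(L)$ and maps $H^{k-1}_{<k-1}(L)$ injectively into $H^{k+1}_{<k}(L)$. The module $L$ has a non-degenerate contravariant form for the Chevalley involution. Put $r=n-k+1$. By \eqref{dual}, our task is to show that
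$$
\varpi_0\wedge:H^i_{[r]}(L)\to H^{i+2}_{[r+1]}(L)
$$
is injective for $i=n+r-1$ and surjective for $i=n+r-2$.

If $L$ is a generalized Verma module, the source vanishes in the first case and the target in the second, by \eqref{free}. Otherwise we use \eqref{cores}. The connecting maps \eqref{conn} commute with $\varpi_0$. They are bijective onto the source in both cases, injective into the target in the first case, and bijective onto the target in the second. It thus suffices that
$$
\varpi_0\wedge:H^{i-j}_{[r]}(F)\to H^{i-j+2}_{[r+1]}(F)
$$
is bijective. This follows from \eqref{bott} and $H^\bullet=\R[\varpi_0]/(\varpi_0^{n+1})$, because $i-j\le2n-k<2n$.
\end{proof}

\subsection{Jets of the conformal curvature}\label{confjets}
For the rest of the paper, $\bv=0$ and $\cC$ is the class of all normal conformal geometries of a fixed signature in dimension $n\ge3$. Thus $\nu=n$. The next steps are versions of the jet isomorphism theorem \cite{Gr} and of the covariant Poincar\'e lemma of gauge theory \cite{BBH}.

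Let $\cE^j$ be the space of infinite jets at the origin of adjoint tractor valued $j$-forms on $G/P$. With the flat exterior derivative, these spaces resolve $\fg$. Let $\mathcal B\subset\cE^1$ consist of the forms with values in the image of the Kostant codifferential $\partial^*$. The operator $\partial^*d$ is invertible on $\mathcal B$, since it is the Kostant Laplacian plus a term raising homogeneity \cite{CSS}. Hence its kernel $\cE^1_0\subset\cE^1$ is isomorphic to $\cE^1/\mathcal B$. With $Z=\{\phi\in\cE^2:d\phi=0,\ \partial^*\phi=0\}$, the sequence $0\to\fg\to\cE^0\to\cE^1_0\to Z\to0$ is exact. Its continuous dual is an exact sequence of admissible modules
\begin{equation}\label{Nseq}
0\to N\to Y_1\to Y_0\to\fg^*\to0.
\end{equation}
Here $Y_0$ and $Y_1$ are induced from $\fp$ and so are free over $U(\fg_-)$.

By the BGG construction \cite{CSS}, $N$ is also the image of the map of generalized Verma modules dual to the linearized Weyl curvature, or to the linearized Cotton tensor if $n=3$. In particular, $N$ is generated by its lowest weight space, which has weight $2$ for $n\ge4$. Moreover, $N$ is a submodule of
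\begin{equation}\label{M1}
M_1\cong S(\R^n)\otimes S^2_0\R^n,
\end{equation}
the dual of the jets of infinitesimal deformations of the conformal structure. Let $I_d$ be the space of invariant polynomials of degree $d$ on $\fg$, and let $\theta$ be a Cartan involution with $\theta E=-E$.

\begin{prop}\label{confprop}
\textup{(1)} There are isomorphisms of $\fg$-modules $S^dN\cong\fm^d/\fm^{d+1}$.

\textup{(2)} Let $i<n+r$. If $i$ is even and $i-2d\ge2r$, then $f\otimes h\mapsto f(K)\wedge h$ is an isomorphism $I_d\otimes H^{i-2d}\to H^i_{[r]}(S^dN)$. Otherwise $H^i_{[r]}(S^dN)=0$.

\textup{(3)} The module $N$ has a contravariant form which is positive definite on the lowest weight space and non-degenerate in all weights less than $n$.
\end{prop}
\begin{proof}
(1) Evaluation on the derivatives of $\ka$ maps the dual of $\cE^2$ onto $\fm/\fm^2$. By normality and the Bianchi identity, this homomorphism factors through $N$. So we get surjections $S^dN\to\fm^d/\fm^{d+1}$.

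Let $\phi\in Z$ be a finite sum of weight vectors, and write $\phi=da$ with $a$ of the same kind. Then $a$ is an actual form near the origin. Adding $ta$ to the flat Cartan connection gives curvature $t\phi+O(t^2)$. The normalization procedure \cite[Theorem 3.1.13]{book} makes finitely many corrections, each linear in $\partial^*\ka$, so it changes this family only by $O(t^2)$. On the resulting normal geometries, a lift of $u\in S^dN$ to $\fm^d$ has the value $t^du(\phi)+O(t^{d+1})$ at the origin. If this lift lies in $\fm^{d+1}$, then $u(\phi)=0$ for all such $\phi$, so $u=0$.

(2) Evaluation of forms at the origin defines cochains $\xi\in C^{0,0}(Y_0\otimes\fg)$, $a\in C^{1,0}(Y_1\otimes\fg)$ and $K\in C^{2,0}(N\otimes\fg)$. The maps in \eqref{Nseq} send $K$ to $da$, $a$ to $d\xi$, and $\xi$ to the identity of $\fg$. So for the tensor product of \eqref{Nseq} with any admissible module, the map \eqref{conn} is, up to sign, the product with $K$. Applying this to one tensor factor after the other gives an isomorphism $H^{i-2d}_{[r]}((\fg^*)^{\otimes d})\to H^i_{[r]}(N^{\otimes d})$. It commutes with permutations because $K$ has even degree. Now take symmetric parts and use \eqref{bott}.

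(3) The inner product $-B(\cdot,\theta\,\cdot)$ induces a definite $\fg_0$-contravariant form on the lowest weight space of $N$. It extends to a contravariant form on the induced module, whose radical contains every submodule meeting the lowest weight space trivially. So it descends to $N$.

A vector of lowest weight $w$ in the radical of $N$ is annihilated by $\fp_+$. By \eqref{M1}, it yields an invariant linear operator of order $w$ on deformations of the flat conformal structure, with values in a completely reducible bundle. According to the classification in \cite{BC}, see also \cite{GH}, the only such operators of positive order with irreducible target are the components of the linearized Weyl tensor (the Cotton tensor if $n=3$) and, for even $n$, one operator of order $n$. The former correspond to the lowest weight space, where the form is definite. Hence $w\ge n$.
\end{proof}

We can now compute \eqref{obstr} modulo characteristic forms. If $n$ is even and $k=n-4\ell$ with an integer $\ell$ such that $0<8\ell<n$, let $\mu(n,k)$ be the number of partitions of $\ell$. This is the number of Pontrjagin monomials of degree $4\ell$. In all other cases put $\mu(n,k)=0$.

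\begin{thm}\label{conf-thm}
Consider conformal structures of any signature in dimension $n\ge3$, with $\bv=0$, and let $0\le k\le n$. There are operators $Q_1,\dots,Q_{\mu(n,k)}$ with values in $k$-forms such that $\Psi\in\tOm^{k,0}$ is nearly invariant modulo exact forms if and only if
$$
\Psi_s=\Gamma_s+\chi_s+\sum_{i=1}^{\mu(n,k)}c_i(Q_i)_s+d\beta_s
$$
with a nearly invariant operator $\Gamma$, a characteristic form $\chi$, constants $c_i$ and an operator $\beta$. The constants $c_i$ are uniquely determined by $\Psi$.

If $\mu(n,k)=0$, for instance if $k=n$ or $n$ is odd, and if \eqref{law} holds with $T=0$, then $\Gamma$ is a local conformal invariant.
\end{thm}
\begin{proof}
Put $r=n-k+1$. By Proposition \ref{confprop}(3), the duality \eqref{dual} applies to all $S^dN$, and by part (2) we know its right hand side for $i\ge k$. If $k$ is odd, then all $H^k_{<k}(S^dN)$ vanish, and so does \eqref{obstr}. Let $k$ be even. Then
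\begin{equation}\label{unobs}
H^{k+1}_{<k}(S^dN)=0\quad\text{for all }d,
\end{equation}
and $H^k_{<k}(S^dN)=0$ for $2d\ge k$. For $2d<k$, pairing with the cocycles $f(K)\wedge h$ gives
\begin{equation}\label{answer}
H^k_{<k}(S^dN)\cong(I_d\otimes H^{2a})^*,\qquad 2a=2n-k-2d.
\end{equation}
By \eqref{unobs}, every class in \eqref{answer} is the leading term of a cocycle of $\Om/\Om_{\ge k}$ with coefficients in $\fm^d$. Any family of cocycles whose leading terms span all the spaces \eqref{answer} spans $H^k(\Om/\Om_{\ge k})$.

\emph{The characteristic forms.} For $d=0$ they span \eqref{answer}, by Borel's theorem and Poincar\'e duality. For $d=1$ we have $I_1=0$. Let $d\ge2$, so that $n\ge6$, and put $j=k/2-d\ge1$. For $0\ne f\in I_d$, the cochain $\alpha=f(K)\in C^{2d,0}(S^dN)$ is nonzero by Proposition \ref{confprop}(2). By \ref{natforms}, $\alpha\wedge\varpi_0^j$ is the leading term of a form which is characteristic modulo $d\Om$.

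The coefficients of $\alpha$ have weight $2d$. This is the lowest weight of $S^dN$, where the contravariant form is positive definite. Take a basis $e^b$ of $\fg_-^*$ which is orthonormal for $-B(\cdot,\theta\,\cdot)$. Then $\varpi_0$ is a nonzero multiple of $\sum_be^b\wedge\theta^*e^b$. Write $\alpha=\sum_J\alpha_Je^J$. Since $j+a=n-2d$, we get
$$
(\alpha\wedge\varpi_0^j,\alpha\wedge\varpi_0^a)=\text{const}\cdot\sum_J\langle\alpha_J,\alpha_J\rangle\ne0.
$$
So the classes $f(K)\wedge\varpi_0^j$ pair non-degenerately with $I_d\otimes\varpi_0^a$.

The complexified model is a quadric. Hence $H^{2a}=\R\varpi_0^a$ unless $2a=n$, and in that case $H^n=\R\varpi_0^{n/2}\oplus\R\epsilon$ with $\epsilon\in C^{n/2,n/2}(\R)$ and $\varpi_0\wedge\epsilon=0$. The last identity holds for cochains, since the differential of $C(\R)$ vanishes for the symmetric pair $(\fg,\fg_0)$. We conclude that the characteristic forms span \eqref{answer} unless $d\geq2$ and $2a=n$. In that case they span exactly the annihilator of $I_d\otimes\epsilon$.

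\emph{The exceptional operators.} The conditions $2a=n$ and $2d<k$ mean that $n$ is even, $k=n-2d$ and $4d<n$. In this range $I_d$ has a basis of products of traces of even powers. So it vanishes unless $d=2\ell$, and then $\dim I_d=\mu(n,k)$. Choose a basis $f_i$ of $I_d$. Choose $\Phi_i\in\Om^k$ with coefficients in $\fm^d$ and with $d\Phi_i\in\Om_{\ge k}$ whose leading terms are dual to the cocycles $f_i(K)\wedge\epsilon$, and put $(Q_i)_s=s^*\Phi_i$. By \eqref{obstr}, this proves the asserted description of all $\Psi$.

\emph{Uniqueness of the constants.} We must exclude that a nontrivial combination of the $\Phi_i$ is trivial by virtue of terms of lower curvature degree. For this we count skew indices, in the spirit of \cite{Gi}. Say that a module over the orthogonal Lie algebra in $\fg_0$ has \emph{width} at most $m$ if all its irreducible constituents occur in $S(\R^n)^{\otimes m}$. Widths are subadditive in tensor products. By classical invariant theory, the highest weights of such constituents have at most $m$ nonzero entries. As $2d<n/2$, the module $\La^{2d}\R^n$ therefore does not occur in a module of width less than $2d$.

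By \eqref{M1}, $N$ has width at most $2$. So a $G_0$-invariant complement $\cR'$ of $\fm^d$ in $\cR$ has width at most $2d-2$, and the weight space $\cR_w$ has width at most $2\lfloor w/2\rfloor$. Let $\pi$ be the $G_0$-equivariant projection of $\cR$ onto the $\La^{2d}\R^n$-isotypic part of $\cR_{2d}$. Its image lies in $\fm^d\cap\cR_{2d}$, the lowest weight space of $S^dN$, and it contains the coefficients of $f_i(K)$. Applying $\pi$ to coefficients, we define
$$
\lambda_i(\Phi)=(\pi\Phi,f_i(K)\wedge\epsilon),\qquad\Phi\in\Om^k.
$$
On forms with coefficients in $\fm^d$ this is the pairing with the leading term. In particular, $\lambda_i(\Phi_{i'})=\delta_{ii'}$, and $\lambda_i(d\Theta)=0$ if $\Theta$ has coefficients in $\fm^d$.

Now let $\Theta\in\Om^{k-1}$ have coefficients in $\cR'$. As the geometry is torsion free, the coefficients of $d\Theta$ are sums of terms of two kinds. The first are derivatives $D_X\cR'$ with $X\in\fg_{\pm1}$, which span a module of width at most $2d-1$. The second are products with the $\fg_1$-component of $\ka$. In weight $2d$, these lie in $\cR_3\cR_{2d-3}$, which has width at most $2d-2$. Hence $\pi d\Theta=0$, and $\lambda_i$ vanishes on all of $d\Om^{k-1}$.

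For reasons of bidegree, $\lambda_i$ vanishes on horizontal forms. Since $k<n$, every characteristic $k$-form is, modulo $d\Om$, a combination of products $f(K)\wedge\varpi^m$ with $f$ invariant on $\fg$. Here $\varpi=\varpi_0$, because the Weyl tensor is trace-free. The products with $m=0$ are horizontal, and the others are killed by $\lambda_i$ because $\varpi_0\wedge\epsilon=0$. Thus $c_i=\lambda_i(\Phi)$ for the form $\Phi$ associated to $\Psi$ in Theorem \ref{main}, which proves uniqueness.

The last assertion of the theorem follows from \ref{defect}, because characteristic forms and the forms $d\beta_s$ satisfy \eqref{law} with $T=0$.
\end{proof}

\subsection{Remark}
The first exceptional invariant in Theorem \ref{conf-thm} is a $6$-form in dimension $10$. The forms obtained in \cite{BG1,BG2} from Pontrjagin forms have the same degrees as our $Q_i$. They are defined for metrics rather than for all Weyl connections, and we neither use nor prove an identification with them. Operators defined only for scales have not been considered here.

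For the remaining types of geometries, Theorem \ref{main} still describes all operators which are nearly invariant modulo exact forms. For regular geometries and $\bv=0$, the space \eqref{obstr} is the cohomology of a finite-dimensional complex. We have not computed it in general. The duality \eqref{dual} requires a contravariant form which is non-degenerate in weights below $\nu$, and the modules of curvature jets need not have one.

\end{document}
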